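\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corl}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The $L^p$-spectrum of finitely generated Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the $L^p$-spectrum of the Laplacian on every orientable hyperbolic $3$-manifold with finitely generated fundamental group. It is the union of the $L^2$-spectrum and the $L^p$-spectrum of hyperbolic space, unless the limit set is the whole sphere and the injectivity radius is bounded below, in which case it does not depend on $p$. We first show that a set of polynomial growth may be ignored when one locates the parabola containing the nonreal $L^p$-spectrum. We then prove that the thick part of the convex core is such a set. The method also removes the restriction on cusps from the theorem of Davies, Simon and Taylor on geometrically finite groups, in all dimensions, for all rank one symmetric spaces, and for differential forms.
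\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In this article, we compute the $L^p$-spectrum of hyperbolic manifolds whose ends may be cuspidal, flaring or degenerate. Let $M$ be a complete Riemannian manifold and let $\Delta=d\delta+\delta d$ be its Laplacian on $k$-forms. If the Weitzenb\"ock tensor is bounded below, then the heat semigroup defines a realization of $\Delta$ on $L^p$ for $1\leq p<\infty$, and duality defines one for $p=\infty$. We write $\sigma(p,k)$ for its spectrum. The answers will involve the parabolic regions
\[
Q(c,b)=\{\,c+z^2 \mid z\in\C,\ |\mathrm{Im}\,z|\leq b\,\}.
\]
Over a quotient of $\Hy^{N+1}$ we set
\[
Q_{p,k}=Q_{p,N+1-k}=Q\left(\left(\tfrac N2-k\right)^2,\ N\left|\tfrac1p-\tfrac12\right|\right)\qquad\text{for } k\leq\tfrac{N+1}2 .
\]

The subject goes back to Davies, Simon and Taylor \cite{DST}. They proved that
\begin{equation}\label{DST}
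\sigma(p,0)=\sigma(2,0)\cup Q_{p,0}
\end{equation}
for a noncompact geometrically finite quotient $\Hy^{N+1}/\Gamma$ which either has finite volume or has no cusps. Taylor \cite{Tay} then treated symmetric spaces and manifolds of bounded geometry, and Weber and Ji \cite{We,JW} treated finite volume spaces of rank one. Charalambous and Lu obtained the analogue of \eqref{DST} for forms, first over $\Hy^{N+1}$ \cite{CL} and then over geometrically finite quotients of infinite volume without cusps \cite{CL2}. In a different direction, Sturm \cite{St} showed that $\sigma(p,0)$ is independent of $p$ when the Ricci curvature is bounded below and the volume grows uniformly subexponentially.

These results leave open the $L^p$-spectrum of a general Kleinian group. In arbitrary dimension they do not cover geometrically finite quotients of infinite volume with cusps. In dimension three they do not cover a degenerate end which is accompanied by a cusp, by a flaring end, or by arbitrarily short closed geodesics. Our goal is to settle both cases.

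We start from the main idea of \cite{CL}. There the local parametrix of \cite{Tay} is replaced by an $L^2$ estimate for the resolvent kernel, normalized by the volume of unit balls. Combined with the finite propagation speed of waves, this gives
\begin{equation}\label{CLthm}
\sigma(p,k)\subset Q\left(\inf\sigma(2,k),\ \gamma\left|\tfrac1p-\tfrac12\right|\right)
\end{equation}
with no assumption on the injectivity radius. Here $\gamma$ is any number such that
\begin{equation}\label{growth}
\vol B_x(R)\leq C(\eps)\,e^{(\gamma+\eps)R}\,\vol B_x(1)\qquad\text{for all } \eps>0,\ x\in M,\ R\geq1 .
\end{equation}
If a hyperbolic $3$-manifold has a degenerate end, then $\inf\sigma(2,0)=0$ \cite{Ca1}, and the parabola in \eqref{CLthm} lies one unit to the left of $Q_{p,0}$. We will show that the part of the manifold which is responsible for the low spectrum is too small to produce nonreal spectrum.

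We call a Borel set $K\subset M$ \emph{sparse} if $\inf_{x\in K}\vol B_x(1)>0$ and there are constants $C,D$ with the following property. For all $x\in K$ and $t,l\geq1$, the set of points which can be reached from $x$ by a chain in $K$ of at most $l$ steps, each of length at most $t$, can be covered by $Ce^{Dt}l^D$ unit balls. Bounded sets are sparse. Since $t$ enters exponentially, a sparse set may have exponential growth with respect to the distance of $M$.

\begin{thm}\label{thmA}
Let $M$ be complete and noncompact, with lower bounds on its Ricci curvature and on its Weitzenb\"ock tensor on $k$-forms, and let $\gamma$ satisfy \eqref{growth}. Suppose that $K\subset M$ is sparse and that $\Delta+a\one_K\geq c$ on $L^2$ integrable $k$-forms, for some constants $a\geq0$ and $c\in\R$. Then for $1\leq p\leq\infty$
\[
\sigma(p,k)\setminus Q=\sigma(2,k)\setminus Q,\qquad\text{where } Q=Q\left(c,\gamma\left|\tfrac1p-\tfrac12\right|\right).
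\]
\end{thm}

For $K=\emptyset$ this is \eqref{CLthm}, and for $K=M$ it is a $p$-independence theorem of Sturm's type. A bounded set $K$ already suffices for geometrically finite groups. Throughout the article, discrete groups are torsion free and preserve the orientation.

\begin{thm}\label{thmB}
Let $1\leq p\leq\infty$ and $p\neq2$.
\begin{enumerate}[\rm(i)]
\item Let $M=X/\Gamma$ be a noncompact geometrically finite quotient of a rank one symmetric space $X$ with volume entropy $h$. Let $\lambda_1,\dots,\lambda_l$ be its $L^2$ eigenvalues below $h^2/4$. Then
\[
\sigma(p,0)=\{\lambda_1,\dots,\lambda_l\}\cup Q\left(\tfrac{h^2}4,\ h\left|\tfrac1p-\tfrac12\right|\right).
\]
\item If $M=\Hy^{N+1}/\Gamma$ is geometrically finite and has infinite volume, then $\sigma(p,k)=\sigma(2,k)\cup Q_{p,k}$ for every $k$.
\end{enumerate}
\end{thm}

Our main result requires no finiteness assumption on the geometry.

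\begin{thm}\label{thmC}
Let $\Gamma\subset PSL_2(\C)$ be a finitely generated discrete group and $M=\Hy^3/\Gamma$. Let $1\leq p\leq\infty$ and $p\neq2$. If the limit set of $\Gamma$ is the whole sphere and the injectivity radius of $M$ has a positive lower bound, then $\sigma(p,0)=\sigma(2,0)$. In every other case
\[
\sigma(p,0)=\sigma(2,0)\cup Q_{p,0}.
\]
\end{thm}

The picture below shows the second case for a manifold with a degenerate end and $1<p<2$. The $L^2$-spectrum reaches the origin, while the parabola stays where it is for $\Hy^3$.

\begin{center}
\begin{tikzpicture}[scale=.6]
\draw[thick,fill=gray!25] plot[smooth,domain=-1.6:1.6] (1.6*\x*\x+2.5,\x);
\draw[->] (-1.5,0)--(7.8,0);
\draw[->] (0,-2)--(0,2);
\draw[line width=1mm] (0,0)--(1.1,0);
\draw[line width=1mm] (1.6,0)--(2.5,0);
\node at (5.3,.6) {$Q_{p,0}$};
\end{tikzpicture}
\end{center}

In particular, the $L^p$-spectrum of a doubly degenerate closed surface group is real if and only if the quotient has bounded geometry.

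To deduce Theorem \ref{thmC} from Theorem \ref{thmA}, we prove that the thick part of the convex core is sparse (Proposition \ref{sparse}). For surface groups, Brock, Canary and Minsky \cite{BCM} proved that this set grows polynomially in the path metric of the thick part, as McMullen had conjectured. Our exponent is not sharp, but our proof applies to all finitely generated groups and does not use a model manifold. It relies on the Tameness Theorem and on Thurston's straightening of simplices \cite{Th}, and it is inspired by the interpolation of surfaces in Canary's Filling Theorem \cite{Ca3}.

In Section \ref{S2} we put the estimates of \cite{CL} in the form that we need, and in Section \ref{S3} we prove Theorem \ref{thmA}. Section \ref{S4} contains the construction of approximate eigenfunctions and the proof of Theorem \ref{thmB}. We study the convex core in Section \ref{S5} and prove Theorem \ref{thmC} in Section \ref{S6}.

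\section{Wave and resolvent estimates}\label{S2}

In this section and the next, $M$ is an $n$-dimensional manifold as in Theorem \ref{thmA}. Since $\sigma(p,k)=\sigma(p^*,k)$ for conjugate exponents, we assume from now on that $1\leq p\leq2$. The constant $C$ may change from line to line. We say that an operator on $L^2$ is bounded on another space if it satisfies the corresponding estimate on the intersection with $L^2$.

Choose a maximal $1$-separated set $\{x_i\}$ and a Borel partition $\{U_i\}$ of $M$ with $B_{x_i}(1/2)\subset U_i\subset B_{x_i}(1)$. Let $\chi_i=\one_{U_i}$ and $v_i=\vol U_i$. By volume comparison, $v_i$ is bounded above and is comparable to $\vol B_{x_i}(1)$. For $1\leq q\leq2$, let $E^q$ be the space of $k$-forms with finite norm
\[
\|\omega\|_{E^q}=\Big(\sum_i\big(v_i^{1/q-1/2}\,\|\chi_i\omega\|_{L^2}\big)^q\Big)^{1/q}.
\]
Then $E^2=L^2$, and $\|\omega\|_{L^q}\leq\|\omega\|_{E^q}$ by H\"older's inequality. These are weighted $\ell^q$ spaces with values in Hilbert spaces, so they form a complex interpolation scale. Their unweighted Euclidean versions were used for similar purposes in \cite{JN}.

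An operator $T$ has \emph{propagation at most $t$} if $T\omega$ is always supported in the closed $t$-neighborhood of the support of $\omega$.

\begin{lem}\label{prop}
If $T$ is bounded on $L^2$ and has propagation at most $t$, then for $1\leq q\leq2$ and $\eps>0$
\[
\|T\|_{E^q\to E^q}\leq C(\eps)\,e^{(\gamma+\eps)(1/q-1/2)t}\,\|T\|_{L^2\to L^2}.
\]
\end{lem}

\begin{proof}
Every cell which meets the support of $T\chi_j\omega$ lies in $B_{x_j}(t+3)$. The Cauchy--Schwarz inequality and \eqref{growth} give
\[
\|T\chi_j\omega\|_{E^1}\leq\big(\vol B_{x_j}(t+3)\big)^{1/2}\|T\chi_j\omega\|_{L^2}
\leq Ce^{(\gamma+\eps)t/2}\,\|T\|_{L^2\to L^2}\,v_j^{1/2}\|\chi_j\omega\|_{L^2}.
\]
Summing over $j$ proves the case $q=1$, and we interpolate with $q=2$.
\end{proof}

\begin{lem}\label{smooth}
If $m>n/4$ and $\xi$ is large, then $(\Delta+\xi^2)^{-m}$ is bounded from $L^q$ to $E^q$ for $1\leq q\leq2$.
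\end{lem}

\begin{proof}
Let $g(x,y)$ be the kernel of this operator and fix $\beta>\gamma$. By \cite[Corollary 2.2]{CL}, for large $\xi$ we have
\[
\int_Me^{\beta d(x,y)}|g(x,y)|^2\,dx\leq\frac{C}{\vol B_y(1)}
\]
uniformly in $y$. By \eqref{growth}, $\sum_iv_ie^{-\beta d(x_i,y)}\leq C\vol B_y(1)$. The Cauchy--Schwarz inequality now shows that $\|g(\cdot,y)\|_{E^1}\leq C$. This is the case $q=1$, and we interpolate again.
\end{proof}

\begin{lem}\label{resolvent}
Let $V$ be a bounded real function such that $H=\Delta+V\geq c$. Let $\lambda\notin Q(c,\gamma(\frac1p-\frac12))$ and $G=(H-\lambda)^{-1}$. Then there are $\delta>0$ and operators $G_t$ of propagation at most $t$ such that
\[
\|G\|_{E^q\to E^q}\leq C\qquad\text{and}\qquad\|G-G_t\|_{E^q\to E^q}\leq Ce^{-\delta t}
\]
for all $t\geq0$ and $p\leq q\leq2$.
\end{lem}

\begin{proof}
The operator $\cos(s\sqrt\Delta)$ has propagation at most $s$ \cite[Theorem 4.1]{CL}. The form $u(s)=\cos(s\sqrt{H-c})\,\omega$ satisfies
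\[
u(s)=\cos(s\sqrt\Delta)\,\omega-\int_0^s\frac{\sin((s-s')\sqrt\Delta)}{\sqrt\Delta}\,(V-c)\,u(s')\,ds' .
\]
Solving this equation by iteration, we see that $\cos(s\sqrt{H-c})$ also has propagation at most $s$. Its norm on $L^2$ is at most $1$.

Write $\lambda=c+z^2$ with $\mathrm{Im}\,z>\gamma(\frac1p-\frac12)$. By the spectral theorem,
\[
G=\frac iz\int_0^\infty e^{izs}\cos(s\sqrt{H-c})\,ds .
\]
Let $G_t$ be the same integral over $[0,t]$. If we apply Lemma \ref{prop} with $\eps$ small, we find that the integrand has norm at most $Ce^{-\delta s}$ on $E^q$ for all $p\leq q\leq 2$. Both estimates follow.
\end{proof}

\section{The $L^p$-resolvent set}\label{S3}

For $\lambda\notin\sigma(2,k)$ we denote by $R(\lambda)$ the resolvent $(\Delta-\lambda)^{-1}$ on $L^2$. We first observe that it is enough to work in $E^p$.

\begin{lem}\label{EtoL}
If $\lambda\notin\sigma(2,k)$ and $R(\lambda)$ is bounded on $E^p$, then $\lambda\notin\sigma(p,k)$, and the $L^p$-resolvent at $\lambda$ agrees with $R(\lambda)$ on $L^p\cap L^2$.
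\end{lem}

\begin{proof}
Let $\xi$ be large, $R_0=(\Delta+\xi^2)^{-1}$ and $\mu=\lambda+\xi^2$. Then $R_0$ is bounded on $L^p$. For an integer $m>n/4$ we have
\[
R(\lambda)=R_0+\mu R_0^2+\dots+\mu^{m-1}R_0^m+\mu^mR(\lambda)R_0^m .
\]
By Lemma \ref{smooth} and the inclusion $E^p\subset L^p$, the operator $R(\lambda)$ is bounded on $L^p$. The operators $I-\mu R_0$ and $I+\mu R(\lambda)$ are inverse to each other on $L^p\cap L^2$, and hence on $L^p$. Therefore $\Delta-\lambda=(I-\mu R_0)(\Delta+\xi^2)$ is invertible on $L^p$, with inverse $R_0(I+\mu R(\lambda))=R(\lambda)$.
\end{proof}

The next lemma is of the same nature as the theorems of Jaffard \cite{Ja} and Barnes \cite{Ba} on inverses of matrices with off-diagonal decay. The idea of changing the exponent in small steps also appears in the work of Tessera \cite{Te}.

Let $J$ be a set of indices such that for $t,l\geq1$
\begin{equation}\label{chains}
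\begin{gathered}
\text{at most $Ce^{Dt}l^D$ indices can be reached from a given one}\\
\text{by $l$ steps $i\to j$ in $J$ with $d(x_i,x_j)\leq t$.}
\end{gathered}
\end{equation}
We may assume that $D\geq1$. Let $\ell^q$ be the unweighted $\ell^q$-sum of the spaces $L^2(U_i)$, $i\in J$, and write $\|\cdot\|_q$ for the operator norm on it. We call $T$ \emph{$t$-banded} if $\chi_iT\chi_j=0$ whenever $d(x_i,x_j)>t$. We call $T$ \emph{admissible} if there are $\delta>0$ and $t$-banded operators $T_t$ such that
\[
\|T\|_q\leq C\quad\text{and}\quad\|T-T_t\|_q\leq Ce^{-\delta t}\qquad\text{for } t\geq1,\ p\leq q\leq2 .
\]
Sums and products of admissible operators are admissible.

\begin{lem}\label{inverse}
If $B$ and $B^*$ are admissible and $B$ is invertible on $\ell^2$, then $B^{-1}$ is bounded on $\ell^p$.
\end{lem}

\begin{proof}
Let $b=\|B\|_2^{-2}$ and $T=I-bB^*B$. Then $T$ is admissible, $\|T\|_2<1$, and $B^{-1}=b\sum_{l\geq0}T^lB^*$. It suffices to show that the spectral radius of $T$ on $\ell^p$ is less than $1$.

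Let $\delta$ and $T_t$ be as in the definition of admissibility. Suppose that the spectral radius is less than $1$ on $\ell^{q_1}$, and let $p\leq q_2<q_1\leq2$ satisfy
\[
\eta:=\frac1{q_2}-\frac1{q_1}\leq\frac{\delta}{2D}.
\]
We will show that it is less than $1$ on $\ell^{q_2}$. Finitely many such steps lead from $2$ to $p$.

Choose $l_0$ with $\|T^{l_0}\|_{q_1}<1/2$. For all large $t$ the same inequality holds for $T_t$. Hence $\|T_t^l\|_{q_1}\leq C\theta^l$, where $\theta=2^{-1/l_0}$ and $C$ is independent of $t$ and $l$.

If an operator $S$ has at most $\nu$ nonzero blocks in each column, then H\"older's inequality gives $\|S\|_1\leq\nu^{1-1/q_1}\|S\|_{q_1}$. By interpolation, $\|S\|_{q_2}\leq\nu^\eta\|S\|_{q_1}$. For $S=T_t^l$ we may take $\nu=Ce^{Dt}l^D$ by \eqref{chains}. Fixing $1<\tau<1/\theta$, we obtain
\[
\Sigma_t:=\sum_{l\geq0}\tau^l\|T_t^l\|_{q_2}\leq Ce^{\delta t/2}.
\]
We now expand the powers of $T=T_t+(T-T_t)$ and group the terms by the number of factors $T-T_t$. This gives
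\[
\sum_{l\geq0}\tau^l\|T^l\|_{q_2}\leq\Sigma_t\sum_{j\geq0}\big(\tau\,\Sigma_t\,\|T-T_t\|_{q_2}\big)^j .
\]
The ratio of the last series is at most $Ce^{-\delta t/2}$, so it converges when $t$ is large. Thus the spectral radius on $\ell^{q_2}$ is at most $1/\tau$.
\end{proof}

We can now prove the general theorem. The reduction to $K$ is the Birman--Schwinger principle.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $J=\{i\mid U_i\cap K\neq\emptyset\}$ and $P=\sum_{i\in J}\chi_i$. Since $K$ is sparse, volume comparison shows that $J$ satisfies \eqref{chains} and that the $v_i$, $i\in J$, are bounded below. Thus the norms of $E^q$ and $\ell^q$ are equivalent on the range of $P$. Moreover, $H=\Delta+aP\geq c$.

Let $\lambda\notin Q\cup\sigma(2,k)$, $R=R(\lambda)$ and $G=(H-\lambda)^{-1}$. On the range of $P$ we consider the operator $B=I-aPGP$. The resolvent identities $R-G=aRPG=aGPR$ show that $B$ is invertible on $\ell^2$ with $B^{-1}=I+aPRP$, and that
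\begin{equation}\label{BS}
R=G+a\,GPB^{-1}PG .
\end{equation}
By Lemma \ref{resolvent}, applied at $\lambda$ and at $\bar\lambda$, both $B$ and $B^*$ are admissible. Lemma \ref{inverse} and \eqref{BS} imply that $R$ is bounded on $E^p$. By Lemma \ref{EtoL}, $\lambda\notin\sigma(p,k)$.

Conversely, suppose that $\lambda\in\sigma(2,k)\setminus Q$ and $\lambda\notin\sigma(p,k)$. For nonreal $\mu$ near $\lambda$, we have just seen that $R(\mu)$ agrees with the $L^p$-resolvent. Its norm on $L^p$ therefore stays bounded as $\mu\to\lambda$. Since $R(\mu)^*=R(\bar\mu)$, the same is true on $L^{p^*}$, and by interpolation on $L^2$. This contradicts $\lambda\in\sigma(2,k)$.
\end{proof}

\begin{corl}\label{ess}
Let $M$ be as in Theorem \ref{thmA}, and suppose that the $L^2$ essential spectrum on $k$-forms is contained in $[c_0,\infty)$. Then $\sigma(p,k)$ and $\sigma(2,k)$ coincide outside $Q(c_0,\gamma|\frac1p-\frac12|)$.
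\end{corl}

\begin{proof}
Fix $o\in M$ and $c<c_0$. We claim that $\Delta+j\one_{B_o(j)}\geq c$ for some $j$. If not, there are unit forms $\omega_j$ with
\[
(\Delta\omega_j,\omega_j)+j\|\omega_j\|^2_{L^2(B_o(j))}<c .
\]
These forms converge weakly to zero. The spectral projection of $[0,c']$ has finite rank for every $c'<c_0$, so $\liminf(\Delta\omega_j,\omega_j)\geq c_0$, which is a contradiction. We apply Theorem \ref{thmA} with $K=B_o(j)$ and let $c\to c_0$.
\end{proof}

\section{The $L^p$-spectrum of geometrically finite manifolds}\label{S4}

Let $X$ be a rank one symmetric space of noncompact type with volume entropy $h$, and let $M=X/\Gamma$. Dirichlet domains are star-shaped, and the volume density of $X$ in polar coordinates depends only on the radius. The Bishop--Gromov argument therefore shows that \eqref{growth} holds on $M$ with $\gamma=h$. For $X=\Hy^{N+1}$ we have $h=N$.

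We begin with the lower bound for the spectrum. Cases (a) and (d) below follow \cite{DST,JW}, while (b) and (c) will be needed in Section \ref{S6}.

\begin{lem}\label{lower}
Let $1\leq p<2$. Then $Q(\frac{h^2}4,h(\frac1p-\frac12))\subset\sigma(p,0)$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The limit set of $\Gamma$ is not the whole sphere at infinity.
\item $X=\Hy^3$ and $M$ has arbitrarily short closed geodesics.
\item $X=\Hy^3$ and $M$ has a cusp of rank one.
\item $M$ has a cusp with compact cross section, and $\vol B_o(r)$ grows at most polynomially for some $o\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=p^*$. Since the spectrum is closed, it suffices to consider nonreal points
\[
\lambda=\tfrac{h^2}4-s^2\qquad\text{with}\quad0<\mathrm{Re}\,s<h\left(\tfrac1p-\tfrac12\right)=\tfrac h2-\tfrac hq .
\]
If $\lambda\notin\sigma(p,0)$, then by duality
\begin{equation}\label{apriori}
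\|u\|_{L^q}\leq C\|(\Delta-\lambda)u\|_{L^q}\qquad\text{for all } u\in C_c^\infty(M).
\end{equation}

In case (a), a neighborhood of a point in the domain of discontinuity embeds in $M$, so $M$ contains isometric copies of arbitrarily large balls of $X$. In case (b), $M$ contains embedded tubes of arbitrarily large radius about closed geodesics \cite{BM}. Let $r$ be the distance from the center of the ball or from the core of the tube. Up to a constant factor, which cancels in \eqref{apriori}, the volume density is a fixed function $\Theta(r)$. For a tube it is $\sinh r\cosh r$. In both cases $\Theta'/\Theta=h+O(e^{-2r})$ as $r\to\infty$. The regular solution of
\[
\varphi''+(\Theta'/\Theta)\varphi'+\lambda\varphi=0,\qquad\varphi(0)=1,
\]
therefore satisfies $|\varphi|+|\varphi'|\leq Ce^{(\mathrm{Re}\,s-h/2)r}$. Cut off $\varphi$ between $r_0$ and $r_0+1$. The left side of \eqref{apriori} is then bounded below, while the right side is at most $Ce^{(\mathrm{Re}\,s-h/2+h/q)r_0}$. Letting $r_0\to\infty$ gives a contradiction.

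In case (c), the cusp is the quotient of a horoball $\{y>y_0\}$ in the upper half-space by $(x,x',y)\mapsto(x,x'+1,y)$. On functions of $(x,y)$ we have $\Delta=-y^2(\partial_x^2+\partial_y^2)+y\partial_y$, and the measure is $y^{-3}dx\,dy$. Let $\varphi(y)=yK_s(y)$, where $K_s$ is the modified Bessel function. Then $(\Delta-\lambda)(e^{ix}\varphi)=0$. The function $|\varphi|+|y\varphi'|$ decays exponentially as $y\to\infty$ and is $O(y^{1-\mathrm{Re}\,s})$ as $y\to0$, where $1-\mathrm{Re}\,s>2/q$. We cut off $e^{ix}\varphi$ first in the variable $\log y$, and then slowly in the variable $x$. This gives compactly supported functions on $\{y>0\}$ for which $\|(\Delta-\lambda)u\|_{L^q}/\|u\|_{L^q}$ is arbitrarily small. A dilation of $(x,y)$ preserves this ratio and moves the support into the cusp, contradicting \eqref{apriori}.

In case (d), let $t$ be the depth in the cusp. The measure is a multiple of $e^{-ht}dt$, and $\Delta=-\partial_t^2+h\partial_t$ on functions of $t$. Let $u_0=\psi(t)e^{(h/2+s)t}$, where $\psi$ vanishes near the boundary of the cusp and equals $1$ for large $t$. Then $u_0$ belongs to the domain of $\Delta$ on $L^p$, as we see by truncating it, but $u_0\notin L^2$. The function $f=(\Delta-\lambda)u_0$ has compact support. Let $u_1=R(\lambda)f$. Lemma \ref{resolvent}, with $V=0$, $c=0$ and exponent $2$, gives $\|u_1\|_{L^2(M\setminus B_o(r))}\leq Ce^{-\delta r}$. By H\"older's inequality on annuli, $u_1\in L^p$. Hence $u_1=(\Delta+1)^{-1}(f+(\lambda+1)u_1)$ lies in the domain of $\Delta$ on $L^p$, and $u_0-u_1$ is a nonzero $L^p$ eigenfunction with eigenvalue $\lambda$.
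\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) The $L^2$-spectrum of $M$ below $h^2/4$ consists of finitely many eigenvalues of finite multiplicity. This is due to Lax and Phillips \cite{LP} for real hyperbolic space and to Li \cite{Li} in general. By Corollary \ref{ess}, the two sides of the formula agree outside the parabolic region. The convex core of a geometrically finite manifold has finite volume \cite{Bo}. Hence we are in case (a) of Lemma \ref{lower} if $\vol M=\infty$, and in case (d) otherwise.

(ii) By Hodge duality we may assume that $k\leq(N+1)/2$. Mazzeo and Phillips \cite{MP} proved that the $L^2$ essential spectrum is $[(\frac N2-k)^2,\infty)$ if $k\leq N/2$, and $\{0\}\cup[\frac14,\infty)$ if $k=(N+1)/2$. In the first case, Corollary \ref{ess} shows that $\sigma(p,k)$ and $\sigma(2,k)$ agree outside $Q_{p,k}$.

In the second case $Q_{p,k-1}=Q_{p,k}=Q_{p,k+1}$. By \cite[Proposition 3.1]{CL},
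\[
\sigma(p,k)\subset\{0\}\cup\sigma(p,k-1)\cup\sigma(p,k+1).
\]
Thus both $\sigma(p,k)$ and $\sigma(2,k)$ are discrete in $\C\setminus Q_{p,k}$. By analytic continuation from the negative real axis, the two resolvents agree on $L^p\cap L^2$ at the remaining points of $\C\setminus Q_{p,k}$. Their integrals over a small circle about any $\lambda\notin Q_{p,k}$ are the Riesz projections at $\lambda$, and so one of these projections vanishes if and only if the other does. Again the spectra agree outside $Q_{p,k}$.

It remains to show that an interior point $\lambda$ of $Q_{p,k}$ belongs to $\sigma(p,k)$. It is also interior to $Q_{q,k}$ for some finite $q\in(2,p^*]$. By \cite[Theorem 1.2]{CL}, it is the eigenvalue of a form $\omega\in L^q(\Lambda^k(\Hy^{N+1}))$. Interior elliptic estimates show that $|\omega|+|\nabla\omega|$ lies in $L^q$ and tends to zero at infinity. Cutting off $\omega$ outside large balls gives approximate eigenforms in $L^{p^*}$. These balls embed in $M$ as in Lemma \ref{lower}(a), so the analogue of \eqref{apriori} for forms fails.
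\end{proof}

\section{The thick part of the convex core}\label{S5}

In this section $M=\Hy^3/\Gamma$, where $\Gamma$ is finitely generated and nonelementary, and $C(M)$ is the convex core. The \emph{$\eps$-thin part} consists of the points which lie on a homotopically nontrivial loop of length less than $\eps$. We denote its complement by $M_\eps$. By the Margulis lemma, for all small $\eps$ the preimage of the thin part in $\Hy^3$ is a union of horoballs and tubes about geodesics, at mutual distance at least $1$. We fix such an $\eps$ and set
\[
K=C(M)\cap M_\eps .
\]

\begin{prop}\label{sparse}
The set $K$ is sparse.
\end{prop}

We first show that the thin part can only create exponential shortcuts.

\begin{lem}\label{detour}
Two points of $M_\eps$ at distance at most $t$ can be joined in $M_\eps$ by a path of length at most $Ce^{2t}$.
\end{lem}

\begin{proof}
Lift a minimizing geodesic to $\Hy^3$. It meets at most $t+1$ of the horoballs and tubes, each in a single segment. We replace a segment of length $\ell$ by a path on the boundary. For a horoball we can do this with length $2\sinh(\ell/2)$. For a tube of radius $r\leq\ell$ we move along the axis and then around it, with length at most $(\ell+\pi)\cosh\ell$. For a tube of radius $r>\ell$, the segment stays at distance at least $r-\ell/2$ from the axis. Radial projection to the boundary then stretches it by at most $\sinh r/\sinh(r-\ell/2)\leq2\cosh(\ell/2)$. Adding the lengths proves the lemma.
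\end{proof}

Let $\cP$ be the closure of the union of the cusps of the $(\eps/2)$-thin part, and let $M^0$ be the complement of its interior. We will use the following form of the Tameness Theorem of Agol \cite{Ag} and Calegari and Gabai \cite{CG}, combined with the work of Bonahon \cite{Bn} and Canary \cite{Ca2,Ca3}.

The manifold $M$ has finitely many cusps and $M^0$ has finitely many ends. Each end either has a neighborhood disjoint from $C(M)$, or is \emph{degenerate}. A degenerate end has a closed neighborhood $U=S\times[0,\infty)$, where $S$ is a compact connected oriented surface and $U\cap\cP=\partial S\times[0,\infty)$, with the following property. For every $T>0$ there are a complete hyperbolic surface $\Sigma$ of finite area and a $1$-Lipschitz map $f:\Sigma\to U\cup\cP$ which takes cusps to cusps and misses $S\times[0,T]$. After the cusps of $\Sigma$ are cut off along horocycles of length $\eps/4$, the remaining surface can be identified with $S$ so that $f$ is homotopic to the inclusion $g$ of $S\times\{0\}$ through maps of pairs
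\[
(S,\partial S)\to(U\cup\cP,\cP).
\]
The cited results are stated for pleated or simplicial hyperbolic surfaces. The induced metric of the latter has curvature at most $-1$, so by the Ahlfors--Schwarz lemma they are $1$-Lipschitz for the hyperbolic metric in the same conformal class.

A Lipschitz $3$-chain $b$ in an oriented $3$-manifold defines an integer valued multiplicity function with compact support, which we also denote by $b$. Its total variation $|Db|$ on an open set is at most the area of $\partial b$ in that set. The next lemma sweeps out a degenerate end in small steps.

\begin{lem}\label{sweep}
For each degenerate end there are constants $w_0$ and $T_0$ with the following property. For every $T>T_0$ there are sets $\emptyset=W_0,W_1,\dots,W_m$ in $M\setminus\cP$ such that
\begin{enumerate}[\rm(i)]
\item the perimeter of $W_j$ in $M\setminus\cP$ is at most $w_0$;
\item $\vol(W_j\,\triangle\,W_{j-1})\leq w_0$;
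\item $W_m$ contains almost every point of $S\times(T_0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof \emph{bounded} means bounded independently of $T$. Let $f$ and $\Sigma$ be as above. By the collar lemma, the truncated surface is the union of a bounded number of collars and a part whose injectivity radius is bounded below. We can therefore cut it along a bounded number of arcs of length at most $1$ into a bounded number of triangles and annuli, which we call pieces. Subdividing the annuli, we obtain a Lipschitz triangulation with a bounded number of triangles. Let $z=\sum_\alpha z_\alpha$ be its fundamental cycle in $(S,\partial S)$, where $z_\alpha$ is carried by one piece and $\partial z_\alpha$ is a sum of the short arcs.

\smallskip
\emph{Step 1.} Fix a fundamental cycle $z^0$ of $(S,\partial S)$. We claim that there are relative cycles $z^0,z^1,\dots,z^{m-2}=z$, each with a bounded number of singular simplices, such that $z^j-z^{j-1}$ is, modulo chains in $\partial S$, the boundary of a chain with a bounded number of simplices.

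There are only finitely many triangulations of bounded size up to homeomorphism. Hence $z=\phi_*z'$, where $z'$ belongs to a fixed finite list of fundamental cycles and $\phi$ is an orientation preserving homeomorphism. The mapping class group is finitely generated, so $\phi$ is isotopic to a product $\phi_1\cdots\phi_l$ of homeomorphisms from a fixed finite set. Consider the sequence
\[
z^0,\quad(\phi_1)_*z^0,\quad\dots,\quad(\phi_1\cdots\phi_l)_*z^0,\quad\phi_*z^0,\quad\phi_*z' .
\]
The difference $\phi_*z^0-(\phi_1\cdots\phi_l)_*z^0$ bounds the prism of the isotopy. Every other consecutive difference is the image under a homeomorphism of one of the finitely many relative boundaries $(\phi_j)_*z^0-z^0$ and $z'-z^0$. This proves the claim.

\smallskip
\emph{Step 2.} Let $\str$ be the chain map which replaces a singular simplex in $M$ by the geodesic simplex with the same vertices in $\Hy^3$. Let $\Pi$ be the chain homotopy defined by geodesic homotopy, so that $\partial\Pi+\Pi\partial=\mathrm{id}-\str$. Since horoballs are convex, both operators preserve the chains in $\cP$. We set
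\[
Z_0=\str g_*z^0,\qquad Z_j=\str f_*z^{j-1}\quad(1\leq j\leq m-1),\qquad Z_m=f_*z .
\]
Geodesic triangles have area at most $\pi$, and $Z_m$ has area at most $2\pi|\chi(S)|$. Thus all the $Z_j$ have bounded area. We claim that
\begin{equation}\label{steps}
Z_j-Z_{j-1}=\partial b_j\quad\text{modulo chains in }\cP,\qquad\text{with }\int_M|b_j|\text{ bounded.}
\end{equation}
For $j=1$ we straighten the prism of the homotopy from $g$ to $f$. For $1<j<m$ we straighten the images of the chains from Step 1. In both cases \eqref{steps} holds because geodesic tetrahedra have bounded volume.

For $j=m$ we take $b_m=\sum_\alpha\Pi f_*z_\alpha$. The fundamental group of a piece is cyclic or trivial, so $\Pi f_*z_\alpha$ lifts to a chain $\tilde b$ in a quotient of $\Hy^3$ by a cyclic or trivial group. Its boundary is a lift of
\[
f_*z_\alpha-\str f_*z_\alpha-\Pi f_*\partial z_\alpha .
\]
This has bounded area, since $\partial z_\alpha$ consists of a bounded number of short arcs. A cyclic group fixes a point at infinity, and so it preserves the gradient of the Busemann function of this point. This is a unit vector field with divergence $2$. Integration by parts gives $2\int|\tilde b|\leq\int|D\tilde b|$, and \eqref{steps} follows.

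\smallskip
\emph{Step 3.} Let $c_0=0$, $c_j=b_1+\dots+b_j$ and $W_j=\{c_j\neq0\}\setminus\cP$. Outside $\cP$ we have $\partial c_j=Z_j-Z_0$, and the characteristic function of $W_j$ is $\min(|c_j|,1)$ because $c_j$ is integer valued. This gives (i), and \eqref{steps} gives (ii).

The cycle $Z_0$ does not depend on $T$, so it misses $S\times[T_0,\infty)$ for some $T_0>0$. Let $x$ be an interior point of $S$ and $T_0<t<T$. Since $c_m$ has compact support, its value at $(x,t)$ is, up to sign, the intersection number of the ray $\{x\}\times[t,\infty)$ with $Z_m$. As $Z_m$ lies in $U\cup\cP$ and misses $S\times[0,T]$, this number does not change if we prolong the ray to a point just beyond $(x,0)$, outside $U\cup\cP$. It is then invariant under the homotopy from $f$ to $g$, and equals $\pm1$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
The volume of unit balls is bounded below on $M_\eps$. Let $\rho=\eps/20$ and let $Y$ be a maximal $\rho$-separated subset of $M_\eps$. We make $Y$ into a graph of bounded degree by joining points at distance at most $3\rho$. The balls $B_y(4\rho)$, $y\in Y$, are embedded, are disjoint from $\cP$, and have bounded overlap.

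Fix a degenerate end, and let $Y'$ be the set of $y\in Y$ with $B_y(\rho)\subset S\times(T_0,\infty)$. Given a finite set $F\subset Y'$, we take $T$ so large that the balls about its points lie in $S\times(T_0,T)$. With $W_j$ as in Lemma \ref{sweep}, let
\[
A_j=\{\,y\in Y\mid\vol(W_j\cap B_y(\rho))>\tfrac12\vol B_y(\rho)\,\}.
\]
Then $A_0=\emptyset$ and $A_m\supset F$.

Suppose that an edge joins $y\in A_j$ to a vertex outside $A_j$. Then $W_j$ and its complement both occupy a definite fraction of $B_y(4\rho)$. By the relative isoperimetric inequality, this ball contains a definite amount of the perimeter of $W_j$. Similarly, suppose that $y\in A_j\,\triangle\,A_{j-1}$. Then either $W_j\,\triangle\,W_{j-1}$ occupies at least a quarter of $B_y(\rho)$, or $W_j$ and its complement both do. By (i) and (ii), there is a constant $w$, independent of $F$, such that at most $w$ edges leave $A_j$ and $|A_j\,\triangle\,A_{j-1}|\leq w$. Lemma \ref{tree} in the Appendix now shows that every ball of radius $r\geq1$ in the graph $Y$ contains at most $Cr^D$ points of $Y'$.

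The set $K$ is covered by the balls $B_y(\rho)$ which meet it. All but finitely many of their centers belong to the set $Y'$ of some degenerate end, because the other ends have neighborhoods disjoint from $C(M)$. Hence a ball of radius $r$ in the graph contains at most $Cr^D$ of these centers. By Lemma \ref{detour}, a chain in $K$ with $l$ steps of length at most $t$ gives a path in $M_\eps$ of length at most $Cle^{2t}$, and so an edge path in $Y$ of length at most $Cle^{2t}$. The endpoints of all such chains from a given point are therefore covered by $C(le^{2t})^D$ unit balls.
\end{proof}

\section{The $L^p$-spectrum of hyperbolic $3$-manifolds}\label{S6}

We keep the notation of Section \ref{S5}, and denote by $K_r$ the closed $r$-neighborhood of $K$. By Proposition \ref{sparse} and volume comparison, each $K_r$ is sparse. The following lemma shows that the $L^2$-spectrum below $1$ is produced near $K$. Estimates of this type are familiar from \cite{Ca1,Li}.

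\begin{lem}\label{gap}
For every $r>0$ we have $\Delta+\one_{K_{4r}}\geq\tanh^2r-5r^{-2}$ on $L^2(M)$.
\end{lem}

\begin{proof}
Suppose that an open set carries a vector field $\mathcal X$ with $|\mathcal X|\leq1$ and $\operatorname{div}\mathcal X\geq2\beta>0$ in the sense of distributions. For a real function $u$ with compact support in this set, we have $2\beta\int u^2\leq-2\int u\,\langle\mathcal X,\nabla u\rangle$, and hence
\begin{equation}\label{hardy}
\int|\nabla u|^2\geq\beta^2\int u^2 .
\end{equation}

Let $\varrho$ be the distance to $C(M)$, and let $\pr:M\to C(M)$ be the nearest point retraction, which is $1$-Lipschitz. Comparison with the distance to a supporting plane gives $\operatorname{div}\nabla\varrho\geq2\tanh\varrho$ outside $C(M)$. Thus \eqref{hardy} holds with $\beta=\tanh r$ for functions supported in $\{\varrho\geq r\}$.

Next, let $\Omega=\pr^{-1}(M\setminus M_\eps)$. Its preimage in $\Hy^3$ is a disjoint union of open sets, indexed equivariantly by the horoballs and tubes of the thin part. The stabilizer of each of them fixes a point at infinity. The gradients of the corresponding Busemann functions descend to $\Omega$, so \eqref{hardy} holds on $\Omega$ with $\beta=1$.

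Let $\theta$ be the continuous function which equals $0$ on $[0,r]$, equals $\pi/2$ on $[2r,\infty)$, and is linear in between. We set $\theta_1=\theta(\varrho)$, $\theta_2=\theta(d(\pr(\cdot),K))$ and
\[
\psi_1=\sin\theta_1,\qquad\psi_2=\cos\theta_1\sin\theta_2,\qquad\psi_3=\cos\theta_1\cos\theta_2 .
\]
These functions are supported in $\{\varrho\geq r\}$, $\Omega$ and $K_{4r}$ respectively. Moreover, $\sum\psi_j^2=1$ and $\sum|\nabla\psi_j|^2\leq\pi^2/(2r^2)\leq5r^{-2}$. For real $u\in C_c^\infty(M)$ we conclude that
\[
\begin{split}
\int|\nabla u|^2&=\sum_j\int|\nabla(\psi_ju)|^2-\int u^2\sum_j|\nabla\psi_j|^2\\
&\geq\tanh^2r\int(1-\psi_3^2)\,u^2-5r^{-2}\int u^2 ,
\end{split}
\]
and the lemma follows.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $1\leq p<2$. The theorem is clear for closed manifolds, and elementary groups are covered by Theorem \ref{thmB}. So let $M$ be noncompact and $\Gamma$ nonelementary.

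Suppose first that the limit set is the whole sphere and that the injectivity radius is bounded below. Then $K=M$ for small $\eps$, and Theorem \ref{thmA} applies with $a=c$ for every $c>0$. Letting $c\to\infty$ gives $\sigma(p,0)=\sigma(2,0)$.

In general, we apply Theorem \ref{thmA} to the sparse set $K_{4r}$, with $\gamma=2$, $a=1$ and $c=\tanh^2r-5r^{-2}$. Letting $r\to\infty$, we obtain
\[
\sigma(p,0)\setminus Q_{p,0}=\sigma(2,0)\setminus Q_{p,0}.
\]

It remains to prove that $Q_{p,0}\subset\sigma(p,0)$ when we are not in the first case. This follows from Lemma \ref{lower} if one of the conditions (a), (b), (c) holds. Otherwise $C(M)=M$, the lengths of the closed geodesics are bounded below, and $M$ has cusps, all of rank two. For small $\eps$, the manifold is then the union of $K$ and finitely many cusps of finite volume. Let $t_0$ bound the diameters of their boundary tori, and fix $o\in K$.

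Join $o$ to a point of $K\cap B_o(r)$ by a minimizing geodesic, and mark points on it at distance at most $1$ apart. We replace each marked point that lies in a cusp by a point of the boundary torus of that cusp. This gives a chain in $K$ with at most $r+1$ steps of length at most $2t_0+1$. By Proposition \ref{sparse}, $\vol B_o(r)$ grows at most polynomially. Thus condition (d) of Lemma \ref{lower} holds, and the proof is complete.
\end{proof}

\begin{remark}
For the inclusion $\sigma(p,0)\subset\sigma(2,0)\cup Q_{p,0}$, finite generation was used only through Proposition \ref{sparse}. The inclusion therefore also holds for an infinitely generated Kleinian group whenever the thick part of its convex core is sparse.
\end{remark}

\appendix

\section{An elementary result on graphs}

The following lemma is a quantitative form of a known fact, going back to Parsons \cite{Pa}: a large branching tree cannot be searched with a bounded number of guards.

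\begin{lem}\label{tree}
Let $F$ be a finite set of vertices in a graph of degree at most $d\geq1$, all within distance $r$ of a vertex $o$. Suppose that there are sets of vertices $\emptyset=A_0,A_1,\dots,A_m\supset F$ such that at most $w$ edges leave each $A_j$, and $|A_j\,\triangle\,A_{j-1}|\leq w$. Then
\[
|F|\leq(2d(r+1))^D,
\]
where $D$ depends only on $w$.
\end{lem}

\begin{proof}
We may assume that $F$ is nonempty. Take a tree $\cT$ with root $o$ which is a union of shortest paths from $o$ to the points of $F$. It has depth at most $r$, and its leaves belong to $F$. Let $\cT_v$ be the set consisting of $v$ and its descendants. We define $\kappa(v)=0$ if $v$ is a leaf. Otherwise, let $\mu$ be the largest value of $\kappa$ among the children of $v$. We set $\kappa(v)=\mu+1$ if at least two children attain it, and $\kappa(v)=\mu$ if only one does.

The vertices of $\cT_v$ at which $\kappa$ equals $\kappa(v)$ form a path with at most $r+1$ vertices. Each of them has at most $d$ further children, at which $\kappa$ is smaller. By induction on $\kappa(v)$,
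\[
|\cT_v|\leq(2d(r+1))^{\kappa(v)+1}.
\]
It therefore suffices to bound $\kappa_0=\kappa(o)$ in terms of $w$.

Starting from $o$, we descend to one child with the largest value of $\kappa$ if it is unique, and to two such children otherwise. In this way we reach a set $F'$ of $2^{\kappa_0}$ leaves such that each $|F'\cap\cT_v|$ is zero or a power of $2$. For any set $A$, we have on $\cT$
\[
\one_A=\one_A(o)+\sum_{v\neq o}\big(\one_A(v)-\one_A(\hat v)\big)\one_{\cT_v},
\]
where $\hat v$ is the parent of $v$. Hence $|A_j\cap F'|$ is a sum of $w+1$ numbers from the set $\{0,\pm1,\pm2,\pm4,\dots,\pm2^{\kappa_0}\}$, and it can take at most $(2\kappa_0+3)^{w+1}$ values. On the other hand, it passes from $0$ to $2^{\kappa_0}$ in steps of size at most $w$. Therefore
\[
2^{\kappa_0}\leq w\,(2\kappa_0+3)^{w+1},
\]
which bounds $\kappa_0$.
\end{proof}

\beg{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

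\bibitem{Ba} B. A. Barnes, \emph{When is the spectrum of a convolution operator on $L^p$ independent of $p$?}, Proc. Edinburgh Math. Soc. \textbf{33} (1990).

\bibitem{Bn} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. \textbf{124} (1986).

\bibitem{Bo} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995).

\bibitem{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: The Ending Lamination Conjecture}, Ann. of Math. \textbf{176} (2012).

\bibitem{BM} R. Brooks and J. P. Matelski, \emph{Collars in Kleinian groups}, Duke Math. J. \textbf{49} (1982).

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{Ca1} R. Canary, \emph{On the Laplacian and the geometry of hyperbolic 3-manifolds}, J. Differential Geom. \textbf{36} (1992).

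\bibitem{Ca2} R. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem{Ca3} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996).

\bibitem{CL} N. Charalambous and Z. Lu, \emph{$L^p$-spectral theory for the Laplacian on forms}, arXiv preprint (2024).

\bibitem{CL2} N. Charalambous and Z. Lu, \emph{The $L^p$-spectrum of the Laplacian on forms over warped products and Kleinian groups}, arXiv preprint.

\bibitem{DST} E. B. Davies, B. Simon and M. Taylor, \emph{$L^p$ spectral theory of Kleinian groups}, J. Funct. Anal. \textbf{78} (1988).

\bibitem{Ja} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990).

\bibitem{JN} A. Jensen and S. Nakamura, \emph{Mapping properties of functions of Schr\"odinger operators between $L^p$-spaces and Besov spaces}, Adv. Stud. Pure Math. \textbf{23} (1994).

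\bibitem{JW} L. Ji and A. Weber, \emph{$L^p$ spectral theory and heat dynamics of locally symmetric spaces}, J. Funct. Anal. \textbf{258} (2010).

\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982).

\bibitem{Li} J. Li, \emph{Finiteness of small eigenvalues of geometrically finite rank one locally symmetric manifolds}, arXiv:1811.06357.

\bibitem{MP} R. Mazzeo and R. Phillips, \emph{Hodge theory on hyperbolic manifolds}, Duke Math. J. \textbf{60} (1990).

\bibitem{Pa} T. D. Parsons, \emph{Pursuit-evasion in a graph}, Lecture Notes in Math. \textbf{642}, Springer, 1978.

\bibitem{St} K.-T. Sturm, \emph{On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds}, J. Funct. Anal. \textbf{118} (1993).

\bibitem{Tay} M. Taylor, \emph{$L^p$-estimates on functions of the Laplace operator}, Duke Math. J. \textbf{58} (1989).

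\bibitem{Te} R. Tessera, \emph{Left inverses of matrices with polynomial decay}, J. Funct. Anal. \textbf{259} (2010).

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{We} A. Weber, \emph{$L^p$-spectral theory of locally symmetric spaces with $\mathbb Q$-rank one}, arXiv:0707.2477.

\end{thebibliography}

\end{document}
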